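\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem*{theorem}{Main Theorem}
\newtheorem*{corollary}{Corollary}
\numberwithin{equation}{section}

\title[Kalton's constant and the handshake lemma]{Approximate modularity: Kalton's constant\\ and the handshake lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kalton's constant is the least $K$ such that every 1-additive function on a set algebra lies within uniform distance $K$ of a finitely additive signed measure. Gnacik, Guzik, and Kania [\emph{Proc.~Amer.~Math.~Soc.}, 149 (2021), 661--669] showed that $K\geqslant 3$, even if only non-negative functions are allowed. We deduce their theorem in a few lines from two properties of a complete graph: any two vertices are joined by an edge, and every edge has two ends. The same example raises the lower bound for the weak Kalton constant from $3/2$ to $2$.
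\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal F$ be an algebra of sets. We call $f\colon\mathcal F\to\mathbb R$ \emph{$1$-additive} if $f(\varnothing)=0$ and
$$|f(A)+f(B)-f(A\cup B)|\leqslant 1\quad\text{for all disjoint }A,B\in\mathcal F.$$
Throughout, a \emph{measure} is a finitely additive signed measure, and $\|\cdot\|$ is the supremum norm. By a theorem of Kalton and Roberts \cite{KRo}, there is a number $K$, independent of $\mathcal F$, such that every 1-additive $f$ satisfies $\|f-\mu\|\leqslant K$ for some measure $\mu$. The least such number is \emph{Kalton's constant}. The original estimate $K\leqslant 44.5$ was lowered to $38.8$ by Bondarenko, Prymak, and Radchenko \cite{BPR}, and recently to less than $18.71$ by Ho and Kania \cite{HK}.\smallskip

Feige, Feldman, and Talgam-Cohen \cite{Feige} studied approximation by \emph{modular} functions, which are the sums of a measure and a constant. Their \emph{weak Kalton constant} $K_w$ is the least number such that every 1-additive function on the power set of a finite set lies within $K_w$ of a modular function. One has $K_w\leqslant K\leqslant 2K_w$; see \cite{GGK}.

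\subsection*{Lower bounds}
Pawlik \cite{Paw} proved that $K\geqslant 3/2$, and the bound $K_w\geqslant 3/2$ can be found in \cite[Theorem 1.3]{Feige}. The best known lower bound for $K$ is $3$. It is due to Gnacik, Guzik, and Kania \cite{GGK}, whose proof is the only earlier one we know of.

They take $n$ disjoint blocks of size $k$ and assign the value $3$ to the sets that contain one block and meet all the others, and the value $1$ to the remaining non-empty sets. They then choose a best approximating measure for each pair $(k,n)$, reduce to the case where these measures are uniformly bounded, and show by contradiction that every block has a point whose mass tends to $0$ as $k\to\infty$. From these points they build $n$ test sets, whose measures add up to the total mass plus an error term. The theorem follows on letting first $k$ and then $n$ tend to infinity.\smallskip

We keep two ideas from \cite{GGK}: the values $0,1,3$, with $3$ taken on an upward closed family of pairwise intersecting sets, and the comparison of $n$ test sets with the whole space. Our contribution is to apply them to a different, and quite standard, intersecting family, namely the stars of a complete graph. The stars cover every point exactly twice, so the comparison becomes an identity valid for all measures. This removes the choice of measures, the boundedness argument, the search for points of small mass, the error term, and the iterated limit.

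\section{Main results}

We prove the theorem of \cite{GGK} in the following explicit form.

\begin{theorem}
$K\geqslant 3$. More precisely, for every $n\geqslant 2$ there is a $1$-additive function $f_n$ with values in $\{0,1,3\}$, defined on the power set of a set with $\binom n2$ elements, such that
$$\|f_n-\mu\|\geqslant 3-\frac{12}{n+2}\quad\text{for every measure }\mu.$$
\end{theorem}

In \cite{GGK}, the inequality $K\leqslant 2K_w$ is then used to recover $K_w\geqslant 3/2$. As a corollary to our construction we get a better bound, which appears to be new.

\begin{corollary}
$K_w\geqslant 2$.
\end{corollary}

Section~\ref{sec:proof} contains the entire proof of the Main Theorem and uses no outside result. The later sections are supplements; the Corollary is proved in Section~\ref{sec:closing}.

\section{Proof of the main result}\label{sec:proof}

Let $E_n$ be the set of edges of the complete graph on $\{1,\ldots,n\}$. The \emph{star} $S_i\subseteq E_n$ consists of all edges with an end at $i$. For $A\subseteq E_n$ put
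$$f_n(A)=\begin{cases}
0&\text{if }A=\varnothing,\\
3&\text{if $A$ contains one of the stars }S_1,\ldots,S_n,\\
1&\text{otherwise.}
\end{cases}$$

\begin{proof}[Proof of the Main Theorem]
To see that $f_n$ is 1-additive, it suffices to consider disjoint non-empty sets $A$ and $B$. They cannot both contain a star, because any two stars share an edge. If one of them does, then $f_n(A)+f_n(B)=4$ and $f_n(A\cup B)=3$. If neither does, then $f_n(A)+f_n(B)=2$ and $f_n(A\cup B)\in\{1,3\}$. In both cases the difference is $\pm1$.

Now let $\mu$ be any measure and put $d=\|f_n-\mu\|$. We have $f_n(S_i)=f_n(E_n)=3$, and every edge lies in exactly two stars. Therefore
\begin{equation}\label{eq:handshake}
n(3-d)\leqslant\sum_{i=1}^n\mu(S_i)=2\mu(E_n)\leqslant 2(3+d),
\end{equation}
which gives $d\geqslant 3-12/(n+2)$. As $n$ is arbitrary, $K\geqslant 3$.
\end{proof}

\section{The constants $K(m)$}

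Let $K(m)$ be Kalton's constant for the power set of an $m$-element set. If $m\geqslant\binom n2$, we may take this set to contain $E_n$ and extend $f_n$ to the 1-additive function $A\mapsto f_n(A\cap E_n)$. Hence a lower bound for $d=\|f_n-\mu\|$ that holds for all $\mu$ is also a lower bound for $K(m)$.

As in \cite[Section 4]{GGK}, the estimate improves if the whole space is replaced by large sets of value $1$. Let $n\geqslant4$ be even. The complement of a perfect matching contains no star, so its measure is at most $1+d$. By symmetry, each edge belongs to the fraction $1/(n-1)$ of all perfect matchings. Averaging over them, we get
$$\frac{n-2}{n-1}\,\mu(E_n)\leqslant 1+d.$$
Since $n(3-d)\leqslant2\mu(E_n)$ by \eqref{eq:handshake}, it follows that $n(n-2)(3-d)\leqslant 2(n-1)(1+d)$. Solving for $d$ yields
$$K(m)\geqslant 3-\frac{8(n-1)}{n^2-2}\qquad\Big(n\geqslant 4\text{ even},\ m\geqslant\binom n2\Big).$$
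For instance, $n=14$ and $n=28$ give $K(100)>2.46$ and $K(400)>2.72$. The corresponding figures in \cite{GGK} are about $2.30$ and $2.63$.

\section{Closing remarks}\label{sec:closing}

\subsection{A single function at distance exactly $3$}
Define the stars $S_i$ and a function $f$ as in Section~\ref{sec:proof}, now for the complete graph on $\mathbb N$. The proof of 1-additivity is unchanged. Let $\mu$ be a measure with $d=\|f-\mu\|<\infty$, and put $U_n=S_1\cup\dots\cup S_n$. The first $n$ stars cover $E_n$ twice and $U_n\setminus E_n$ once, so finite additivity gives
$$n(3-d)\leqslant\sum_{i=1}^n\mu(S_i)=\mu(U_n)+\mu(E_n)\leqslant 2(3+d)\qquad(n\geqslant 2).$$
Thus $d\geqslant 3$. As $\|f\|=3$, the non-negative 1-additive function $f$ is at distance exactly $3$ from the space of measures.

\subsection{The weak Kalton constant}
To make a constant term useless, we take two copies of the example with opposite signs. Pawlik's function \cite{Paw} has the same kind of antisymmetry.

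\begin{proof}[Proof of the Corollary]
Put $g(\varnothing)=0$ and $g(A)=(f_n(A)+1)/2$ for non-empty $A\subseteq E_n$. Since $f_n$ is 1-additive,
$$0\leqslant g(A)+g(B)-g(A\cup B)\leqslant 1\quad\text{for disjoint }A,B\subseteq E_n.$$
Let $E_n'$ be a disjoint copy of $E_n$, and write $A'$ for the copy of $A\subseteq E_n$. Two numbers in $[0,1]$ differ by at most $1$, so
$$h(A\cup B')=g(A)-g(B)\qquad(A,B\subseteq E_n)$$
defines a 1-additive function on the power set of $E_n\cup E_n'$.

Let $\nu$ be modular and put $\delta=\|h-\nu\|$. The constant term of $\nu$ cancels in $\mu(A)=(\nu(A)-\nu(A'))/2$, so $\mu$ is a measure on $E_n$. As $g(A)=(h(A)-h(A'))/2$, we have $\|g-\mu\|\leqslant\delta$. Finally, $g(S_i)=g(E_n)=2$, whence
$$n(2-\delta)\leqslant\sum_{i=1}^n\mu(S_i)=2\mu(E_n)\leqslant 2(2+\delta).$$
Thus $K_w\geqslant 2-8/(n+2)$ for every $n\geqslant 2$, and so $K_w\geqslant 2$.
\end{proof}

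\end{document}
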